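\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Cartan's Identity for Isoparametric Hypersurfaces\\ of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a hypersurface with constant principal curvatures in a pseudo-Riemannian space form of non-zero curvature. Hahn proved in 1984 that Cartan's identity holds at each real principal curvature at which the shape operator has no non-trivial Jordan block.

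We prove the identity with no hypothesis on the shape operator or on the signature. It is the first in a series of identities, whose length is governed by the multiplicity of the principal curvature. It follows that the principal curvatures lie on a circle in the Riemann sphere, and that their relative position is determined by the cyclic sequence of multiplicities.

M\"unzner's equal spacing theorem does not survive in this generality. With three principal curvatures, the multiplicities are either equal or $(m,2,2)$, and we construct hypersurfaces of the second kind for every $m$.
\end{abstract}

\section{Introduction}

Let $M$ be a non-degenerate hypersurface in a pseudo-Riemannian manifold of constant curvature $c\neq0$. Fix a unit normal $\nu$, and let $\epsilon=\ip\nu\nu=\pm1$. The hypersurface is {\em isoparametric} if the characteristic polynomial of its shape operator $A$ is constant. The distinct complex roots $\lambda_1,\dots,\lambda_g$ of this polynomial are the {\em principal curvatures}, and we write $m_1,\dots,m_g$ for their algebraic multiplicities.

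In the Riemannian case, the theory of such hypersurfaces begins with Cartan's identity [Ca1]:
\begin{equation}\label{cartan}
\sum_{l\neq j} m_l\,\frac{\epsilon c+\lambda_j\lambda_l}{\lambda_j-\lambda_l}=0,
\qquad j=1,\dots,g.
\end{equation}
It gives $g\le2$ in hyperbolic space. In the sphere, M\"unzner [Mu] refined it by showing that the $\lambda_j$ are the cotangents of equally spaced angles.

When the metric is indefinite, $A$ may have non-real eigenvalues and non-trivial Jordan blocks. Following work of Nomizu [No], Hahn [Ha1] proved (\ref{cartan}) for those $j$ for which $\lambda_j$ is real and has an eigenspace of dimension $m_j$. The reason for this restriction is geometric. The identity expresses the minimality of a focal submanifold, and a Jordan block makes the metric of that submanifold degenerate. Hypersurfaces of small index have since been studied by going through the possible normal forms of $A$. See [Ma] and [Xi] for index one, [Sa] for dimension four and index two, and [DDS] for an application of Hahn's formula to complex hyperbolic space.

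This leaves two questions in general signature. Does (\ref{cartan}) hold for every $j$? If it does, must the angles be equally spaced? We show that the answer to the first is yes, and that the answer to the second is no, already for $g=3$.

The main statement (Theorem \ref{main}, part (ii)) is that
\begin{equation}\label{higher}
\sum_{l\neq j} m_l\left(\frac{\epsilon c+\lambda_j\lambda_l}{\lambda_j-\lambda_l}\right)^{q}=0
\end{equation}
for all odd $q>0$ if $m_j$ is odd, and for $q=1,3,\dots,m_j-1$ if $m_j$ is even. The proof makes no use of focal submanifolds or of normal forms. We attach to $M$ an asymptotic solution of the flat Laplace equation, whose coefficients are iterated integrals in one variable. A Gaussian computation shows that these coefficients are rational functions. Hence certain residues vanish, and this gives (\ref{higher}).

The remaining parts of Theorem \ref{main} draw the consequences. If $\epsilon c>0$, all principal curvatures are real, and if $\epsilon c<0$, at most two are. Under a numerical condition on the multiplicities, which is not needed for $g\le4$, the angles consist of an equally spaced set together with the zeros of a Jacobi polynomial. Theorem \ref{exist} shows that the Jacobi factor is present in infinitely many examples. These are built from nilpotent subgroups of the orthogonal group.

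\section{Background}

{\bf Notations.} All inner products are bilinear, including those on complex vector spaces. The symbols $\nabla$ and $\Delta$ denote the gradient and the Laplacian. For vectors $\alpha,\beta$, we let $\alpha\wedge\beta$ be the skew operator $x\mapsto\ip\alpha x\beta-\ip\beta x\alpha$. We write $n=\dim M=\sum m_j$. All statements about $M$ are local, and $M$ is only assumed to be $C^\infty$.

\subsection{The Angles of an Isoparametric Hypersurface}

Locally, the ambient manifold is the quadric $\ip xx=1/c$ in a real inner product space $V_\R$ of dimension $n+2$. The position vector $x$ and the normal $\nu$ are maps $M\to V_\R$, and $d\nu=-dx\circ A$.

Fix $\kappa\in\C$ with $\kappa^2=\epsilon c$. A principal curvature is called {\em null} if $\lambda_j^2=-\epsilon c$. Any other principal curvature can be written as
$$\lambda_j=\kappa\cot\theta_j$$
for a unique $\theta_j\in\C/\pi\Z$, which we call an {\em angle} of $M$. We then have
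\begin{equation}\label{cot}
\frac{\epsilon c+\lambda_j\lambda_l}{\lambda_j-\lambda_l}=\kappa\cot(\theta_l-\theta_j).
\end{equation}
Passing to a parallel hypersurface translates all the angles by the same amount. For this reason we consider the angles up to a common translation.

We say that $\theta_j$ is a {\em mirror} if the reflection $\theta\mapsto2\theta_j-\theta$ preserves the set of angles and their multiplicities. We say that the angles are {\em regular} if they can be numbered cyclically so that $\theta_{j+1}-\theta_j=\pi/g$ and $m_{j+2}=m_j$.

\subsection{The Results of Cartan, M\"unzner, and Hahn}

The two theorems below are recalled for comparison. They are not used in our proofs.

\begin{thm}\label{riem} {\em [Ca1], [Ca2], [Mu]}
Let $M$ be an isoparametric hypersurface in a round sphere.

(i) The angles of $M$ are regular. In particular, each of them is a mirror.

(ii) We have $g\in\{1,2,3,4,6\}$. If $g=3$, the common multiplicity is $1$, $2$, $4$, or $8$.
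\end{thm}

\begin{thm} {\em [Ha1]}
Let $M$ be isoparametric, of any signature. If $\lambda_j$ is real and $\dim\ker(A-\lambda_j)=m_j$, then (\ref{cartan}) holds for this $j$.
\end{thm}

Homogeneous examples of indefinite signature are given by the isotropy representations of semisimple symmetric spaces of rank two [Ha2].

\section{The Main Theorem}

\subsection{Statement of the Theorem}

We write $P_\ell^{(\alpha,\beta)}$ for the Jacobi polynomial of degree $\ell$ (see [Sz]).

\begin{thm}\label{main}
Let $M$ be an isoparametric hypersurface in a pseudo-Riemannian space form of curvature $c\neq0$, with $g\ge2$ principal curvatures.

(i) No principal curvature is null.

(ii) Identity (\ref{higher}) holds for all odd $q>0$ if $m_j$ is odd, and for $q=1,3,\dots,m_j-1$ if $m_j$ is even. In particular, Cartan's identity (\ref{cartan}) holds for every $j$.

(iii) The differences $\theta_j-\theta_l$ are real, and they are determined by the multiplicities, listed in the cyclic order of the angles. If $\epsilon c>0$, all the $\lambda_j$ are real. If $\epsilon c<0$, at most two of them are real.

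(iv) Assume that $g\le4$, or that no $m_j$ is an even number with $4\le m_j\le2g-4$. Then there are integers $g_0,m_+,m_-\ge1$ and $\ell\ge0$, with $g=g_0(\ell+1)$, such that after a translation of the angles the function $\prod_j|\sin(\theta-\theta_j)|^{m_j}$ of $\theta\in\R$ is a constant multiple of
$$\left|\sin\frac{g_0\theta}2\right|^{m_+}\left|\cos\frac{g_0\theta}2\right|^{m_-}
P_\ell^{(\alpha,\beta)}(\cos g_0\theta)^2,\qquad
\alpha=\frac{m_+-1}2,\quad\beta=\frac{m_--1}2 .$$
If, in addition, no multiplicity equals $2$, the angles are regular.
\end{thm}

Let $a\ge b\ge1$ be integers, and define $\omega\in(0,\pi/2)$ by $\tan^2\omega=a/b$. We say that $M$ is {\em of type $(a,b)$} if, up to translation, its angles are
$$0,\quad\frac\pi2,\quad\omega,\quad-\omega,\qquad\mbox{with multiplicities}\qquad a-1,\quad b-1,\quad2,\quad2 .$$
An angle of multiplicity zero is omitted. These angles are regular only when $a=b$ or $(a,b)=(3,1)$.

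\begin{cor}\label{four}
If $2\le g\le4$, then either the angles of $M$ are regular, or $M$ is of type $(a,b)$ for some $a>b\ge1$.
\end{cor}

\begin{thm}\label{exist}
Let $a>b\ge1$. Assume that $b$ divides $a$, or that $a\ge b^2+3b+4$. Then there is an isoparametric hypersurface of type $(a,b)$, with $c=\epsilon=1$.
\end{thm}

\begin{rmk}
The case $b=1$ determines all the irregular possibilities for $g=3$. They are the multiplicities $(m,2,2)$ with $m\ge1$, $m\neq2$, and each of them occurs. In these examples (\ref{higher}) fails for $q=3$ at the angles of multiplicity two. Thus some bound on $q$ is necessary in part (ii).
\end{rmk}

\begin{rmk}
When all the $m_j$ are even, equations (\ref{higher}) are familiar from a different subject. They are among the conditions for an arrangement of lines with multiplicities $m_j/2$ to admit a Baker--Akhiezer function (see [CFV], [FJ]). For even multiplicities, the configurations in part (iv) are those found by Feigin and Johnston [FJ].
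\end{rmk}

\subsection{Examples}

\begin{ex} {\bf Two Principal Curvatures.}
If $g=2$, Theorem \ref{main} gives $\lambda_1\lambda_2=-\epsilon c$, whatever the Jordan form of $A$ may be.
\end{ex}

\begin{ex} {\bf Three Principal Curvatures.}
A hypersurface of type $(m+1,1)$ with $c=\epsilon=1$ has a minimal parallel hypersurface. Its principal curvatures are $0$, with multiplicity $m$, and $\pm\sqrt{m+1}$, with multiplicity two. For $m=2$ we recover the values $0,\pm\sqrt3$ of Cartan. For $m=1$, the construction of Section 6 gives a hypersurface of signature $(2,3)$ with principal curvatures $0,\pm\sqrt2$.
\end{ex}

\begin{ex} {\bf Odd Multiplicities.}
If all the $m_j$ are odd, part (iv) shows that the angles are regular. In this case Theorem \ref{riem}(i) holds in every signature.
\end{ex}

\subsection{A Remark on the Scope of the Results}

Theorem \ref{main} puts no bound on $g$, and we do not determine which values of $g$ occur. Nor do we determine which multiplicities occur with regular angles. We do not know whether the hypothesis of part (iv) can be dropped for $g\ge5$. Finally, for each $b\ge2$, Theorem \ref{exist} leaves finitely many values of $a$ undecided.

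\section{Proof of the Main Theorem}

This section contains the proofs of parts (i)--(iii). Part (iv) is proved in Section 5.

\subsection{A Preliminary Lemma}

The following lemma is an algebraic form of the principle that an asymptotic solution can be continued through a caustic [MF]. We prove it by the method of Gaussian beams (cf.\ [Ra]).

Let $V$ be a complex inner product space, and let $S,a_0,a_1,\dots$ be formal power series on $V$ at the origin. We say that $F=e^{S/\hbar}\sum_i\hbar^ia_i$ is {\em harmonic} if the series $e^{-S/\hbar}\Delta F$ in powers of $\hbar$ vanishes. Explicitly, with $a_{-1}=0$:
$$\ip{\nabla S}{\nabla S}=0,\qquad 2\ip{\nabla S}{\nabla a_i}+(\Delta S)\,a_i+\Delta a_{i-1}=0 .$$

\begin{lemma}\label{beam}
Let $F$ be harmonic. Let $\xi=\nabla S(0)$, and let $H\in{\rm End}(V)$ be the Hessian of $S$ at the origin. Then for each $i$, the series $\det(1+\tau H)^{1/2}\,a_i(\tau\xi)$ is a rational function of $\tau$.
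\end{lemma}

\begin{proof}
We may assume that $S(0)=0$. Differentiating $\ip{\nabla S}{\nabla S}=0$ shows that the formal integral curves of $\nabla S$ have zero acceleration. Hence $\nabla S(\tau\xi)=\xi$, and $S(\tau\xi)=0$.

Put $E(X)=e^{-\ip\xi X/\hbar}F(X)$. Since $\xi$ is null, we have $\hbar\Delta E+2\partial_\xi E=0$. Substitute $\hbar=\rho^2$ and $X=\tau\xi+\rho Y$, and call the result $G$:
$$G=\exp\left(\frac{S(\tau\xi+\rho Y)-\rho\ip\xi Y}{\rho^2}\right)\sum_i\rho^{2i}a_i(\tau\xi+\rho Y).$$
The numerator in the exponent has no terms of degree less than two in $Y$. Thus $G$ is a formal power series in $\tau,Y,\rho$. It satisfies
\begin{equation}\label{heat}
\partial_\tau G=-\tfrac12\Delta_YG,\qquad G|_{\tau=0}=e^{\ip Y{HY}/2}\sum_i\rho^iP_i(Y),
\end{equation}
where the $P_i$ are polynomials.

A formal solution of the equation in (\ref{heat}) is determined by its value at $\tau=0$. Let $K=(1+\tau H)^{-1}$. For $p\in V$, differentiation shows that
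$$G_p=\det(K)^{1/2}\exp\left(\tfrac12\ip Y{HKY}+\ip p{KY}-\tfrac\tau2\ip p{Kp}\right)$$
is the solution with initial value $e^{\ip Y{HY}/2+\ip pY}$. Therefore the coefficient of $\rho^i$ in $G$ is $P_i(\nabla_p)G_p|_{p=0}$. Setting $Y=0$, we obtain
$$a_i(\tau\xi)=\det(K)^{1/2}\,P_{2i}(\nabla_p)\,e^{-\tau\ip p{Kp}/2}\,\Big|_{p=0}.$$
This is $\det(K)^{1/2}$ times a polynomial in the entries of $\tau K$.
\end{proof}

\subsection{Reduction to One Variable}

Let $V=V_\R\otimes\C$. Multiply $x$ and $\nu$ by complex constants, so that $\ip xx=\ip\nu\nu=1$ and $A$ is replaced by $A/\kappa$. Until the end of Section 4.3, we use $A$ and $\lambda_j$ for the rescaled quantities. The null principal curvatures are then $\pm\sqrt{-1}$, and the others are $\cot\theta_j$.

Choose coordinates $t$ centered at a point of $M$, and replace $x,\nu,A$ by their Taylor series. The formula
$$X=r\,x(t)+s\,\nu(t)$$
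makes $(t,r-1,s)$ into formal coordinates on $V$ at the point $x(0)$. We have $dX=x\,dr+\nu\,ds+dx\circ(r-sA)$, and the three terms are mutually orthogonal. So the volume density is a function of $t$ times
$$D(r,s)=\det(r-sA)=\prod_j(r-\lambda_js)^{m_j}.$$
Because $M$ is isoparametric, $D$ does not depend on $t$. Hence $\Delta$ acts on functions of $(r,s)$ as $D^{-1}(\partial_rD\,\partial_r+\partial_sD\,\partial_s)$.

Put $z=r+\sqrt{-1}\,s$ and $w=r-\sqrt{-1}\,s$. For a function $f$ of $(z,w)$, we get
$$\Delta(D^{-1/2}f)=4D^{-1/2}\left(\partial_z\partial_wf-\frac{\partial_z\partial_wD^{1/2}}{D^{1/2}}\,f\right).$$
Let $\zeta=w/z$ and $\vartheta=\zeta\,d/d\zeta$. Then $D^{1/2}=z^{n/2}\psi(\zeta)$, where
$$\psi(\zeta)=\prod_j\left(\frac{(1+\sqrt{-1}\,\lambda_j)+(1-\sqrt{-1}\,\lambda_j)\,\zeta}2\right)^{m_j/2}.$$
Define a rational function of $\zeta$, regular at $\zeta=1$, by
$$U=\psi^{-1}\,\vartheta\left(\tfrac n2-\vartheta\right)\psi .$$
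Since $zw\,\partial_z\partial_w(z^N\phi(\zeta))=z^N\vartheta(N-\vartheta)\phi$, we have
\begin{equation}\label{radial}
\Delta\left(D^{-1/2}z^N\phi(\zeta)\right)=\frac{4D^{-1/2}z^N}{zw}\left(N\vartheta\phi-\vartheta^2\phi-U\phi\right).
\end{equation}

\begin{prop}\label{rational}
There are rational functions $\phi_0=1,\phi_1,\phi_2,\dots$ of $\zeta$, such that
\begin{equation}\label{rec}
\vartheta\phi_{i+1}=\vartheta^2\phi_i+U\phi_i .
\end{equation}
\end{prop}

\begin{proof}
Solve (\ref{rec}) in power series in $\zeta-1$, by successive integration. Set $S=\log z$ and $a_i=D^{-1/2}\phi_i(\zeta)$. By (\ref{radial}) with $N=1/\hbar$, the expression $e^{S/\hbar}\sum\hbar^ia_i$ is harmonic.

Apply Lemma \ref{beam}, taking $x(0)$ as the origin. Since $\nabla r=x$ and $\nabla s=\nu$, we have $\xi=x(0)+\sqrt{-1}\,\nu(0)$. On the line $x(0)+\tau\xi$ we have $t=0$, $z=1$, and $w=1+2\tau$. So the restriction of $a_i/a_0$ to this line is $\phi_i(1+2\tau)$. By the lemma, it is rational.
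\end{proof}

Part (i) of Theorem \ref{main} is now immediate. Let $m$ be the multiplicity of $\sqrt{-1}$ as an eigenvalue of $A$. Near $\zeta=0$, the function $\psi$ is $\zeta^{m/2}$ times a unit, so $U(0)=m(n-m)/4$. But $U/\zeta=d\phi_1/d\zeta$ has no residue. Hence $m=0$ or $m=n$, and $g\ge2$ excludes the second case. Replacing $\nu$ by $-\nu$ gives the same conclusion for $-\sqrt{-1}$.

\subsection{The Residues at an Angle}

Put $\zeta=e^{-2\sqrt{-1}\,\theta}$. By part (i), the function $\psi$ is a constant multiple of $\zeta^{n/4}\Psi$, where
$$\Psi=\prod_l\sin^{m_l/2}(\theta-\theta_l).$$
Hence $U=n^2/16-\vartheta^2\Psi/\Psi$.

Fix $j$, and let $k=m_j/2$. Use the local coordinate $\sigma=-2\sqrt{-1}\,(\theta-\theta_j)$, so that $\vartheta=d/d\sigma$. We denote this derivative by a prime. Write $\Psi=\sigma^ke^{f(\sigma)}$, with $f$ holomorphic at zero. Then
\begin{equation}\label{local}
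U=\frac{n^2}{16}-\frac{k(k-1)}{\sigma^2}-\frac{2kf'}\sigma-f''-(f')^2 .
\end{equation}
The next lemma is related to the criterion of Duistermaat and Gr\"unbaum [DG] for a Schr\"odinger operator to have trivial monodromy.

\begin{lemma}\label{residue}
Suppose that $f$ is not even, and let $2e+1$ be the order of its odd part. Then $k\in\{1,\dots,e\}$.
\end{lemma}

\begin{proof}
Let a tilde denote the substitution $\sigma\mapsto-\sigma$. If the odd part of $f$ begins with $\gamma\sigma^{2e+1}$, then by (\ref{local}) the odd part of $U$ begins with $-(2e+1)(2k+2e)\gamma\sigma^{2e-1}$. Thus $U-\tilde U$ has order exactly $2e-1$.

By Proposition \ref{rational}, the series $\phi=\sum\hbar^i\phi_i$ has coefficients in $\C((\sigma))$, and
$$\phi'=\hbar(\phi''+U\phi),\qquad-\tilde\phi'=\hbar(\tilde\phi''+\tilde U\tilde\phi).$$
Multiply the first equation by $\tilde\phi$, the second by $\phi$, and subtract:
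$$\hbar\,(U-\tilde U)\,\phi\tilde\phi=\left(\phi\tilde\phi-\hbar\phi'\tilde\phi+\hbar\phi\tilde\phi'\right)' .$$
Hence every coefficient of $(U-\tilde U)\phi\tilde\phi$, as a series in $\hbar$, has residue zero.

By induction on (\ref{rec}), $\phi_i$ has a pole of order at most $i$. Moreover, the coefficient $u_i$ of $\sigma^{-i}$ in $\phi_i$ satisfies $(i+1)u_{i+1}=(k(k-1)-i(i+1))u_i$, with $u_0=1$. Set
$$\chi=\sum_iu_i(\hbar/\sigma)^i,\qquad B=\chi\tilde\chi=\sum_iv_i(\hbar/\sigma)^{2i}.$$
The coefficient of $\hbar^{2e}$ in $\phi\tilde\phi$ is $v_e\sigma^{-2e}$ plus terms of higher order. Its product with $U-\tilde U$ has no residue, and so $v_e=0$.

It remains to compute $v_e$. Both $e^{-\sigma/2\hbar}\chi$ and $e^{\sigma/2\hbar}\tilde\chi$ are formal solutions of $y''=Qy$, where $Q=1/(4\hbar^2)+k(k-1)/\sigma^2$. Their product therefore satisfies $B'''=4QB'+2Q'B$. Comparing coefficients gives
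$$(i+1)\,v_{i+1}=2(2i+1)(i+k)(i+1-k)\,v_i,\qquad v_0=1 .$$
Since $k>0$, we have $v_e=0$ only if $k\in\{1,\dots,e\}$.
\end{proof}

By the lemma, $f^{(q)}(0)=0$ for all odd $q$ if $m_j$ is odd, and for all odd $q<m_j$ if $m_j$ is even. The factor of $\Psi$ with $l=j$ contributes an even function to $f$. So for these $q$ we have
$$\sum_{l\neq j}m_l\cot^{(q-1)}(\theta_j-\theta_l)=0 .$$
For odd $q$, the derivative $\cot^{(q-1)}$ is an odd polynomial in $\cot$ of degree exactly $q$. By induction on $q$, we obtain
\begin{equation}\label{moments}
\sum_{l\neq j}m_l\cot^q(\theta_j-\theta_l)=0
\end{equation}
in the same range. In view of (\ref{cot}), this proves part (ii).

\subsection{Reality of the Angles}

The imaginary parts of $\cot\theta$ and of $\theta$ have opposite signs, and they vanish together. Apply (\ref{moments}), with $q=1$, to an angle $\theta_j$ whose imaginary part is largest. We find that all the angles have the same imaginary part.

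After a translation and a renumbering, we may therefore assume that $0=\theta_1<\theta_2<\dots<\theta_g<\pi$. On this convex set, the function
$$\sum_{j<l}m_jm_l\log\sin(\theta_l-\theta_j)$$
is strictly concave. Equations (\ref{moments}) with $q=1$ say that the angles form a critical point, and there is at most one such point.

Now return to the original principal curvatures and the untranslated angles. If $\epsilon c>0$, then $\kappa$ is real, and the set of angles is stable under complex conjugation. So the common imaginary part is zero, and all the $\lambda_j$ are real. If $\epsilon c<0$, then $\lambda_j$ is real only when ${\rm Re}\,\theta_j$ is $0$ or $\pi/2$ modulo $\pi$. This happens for at most two values of $j$. Part (iii) is proved.

\section{Mirrors and Jacobi Polynomials}

In this section we deduce part (iv) of Theorem \ref{main} and Corollary \ref{four} from (\ref{moments}). Using part (iii), we regard the angles as points of $\R/\pi\Z$.

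\begin{lemma}\label{mirror}
Suppose that $\theta_j$ is not a mirror.

(i) The multiplicity $m_j$ is even. The numbers $|\cot(\theta_j-\theta_l)|$, for $l\neq j$, take at least $m_j/2+1$ distinct non-zero values. In particular, $m_j\le2g-4$.

(ii) If $g\le4$, then $m_j=2$.
\end{lemma}

\begin{proof}
Put $x_l=\cot(\theta_j-\theta_l)$. For $x>0$, let $\mu(x)$ be the multiplicity of the angle with $x_l=x$, minus that of the angle with $x_l=-x$; a missing angle counts as zero. By assumption, $\mu$ is not identically zero. Equations (\ref{moments}) read $\sum_x\mu(x)\,x^q=0$. By the Vandermonde determinant, if they hold for $q=1,3,\dots,2k-1$, then the support of $\mu$ has more than $k$ points. This proves (i).

For (ii), we must exclude the case $g=4$, $m_j=4$. By (i), the three numbers $x_l$ are then non-zero. Write $k_l=m_l/2$. With derivatives taken in $\theta$, we have
$$\frac{\Psi''}{\Psi}=\sum_{l=1}^g\frac{k_l(k_l-1)}{\sin^2(\theta-\theta_l)}+{\rm const}.$$
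Indeed, by (\ref{moments}) with $q=1$, the difference between the left side and the sum has no poles, and it is periodic and bounded. Since $m_j=4$, the odd part of the function $f$ in (\ref{local}) has order at least five. So the Laurent series of $\Psi''/\Psi$ at $\theta_j$ has no linear term, which means that $\sum_{l\neq j}k_l(k_l-1)(x_l+x_l^3)=0$. Together with (\ref{moments}), this shows that the three non-zero numbers $y_l=k_l(x_l+x_l^3)$ satisfy
$$\sum_{l\neq j}y_l=\sum_{l\neq j}k_ly_l=0 .$$

If exactly two of the three $k_l$ coincide, then one of the $y_l$ vanishes, which is false. If all three coincide, then $\sum x_l=\sum x_l^3=0$, so the product of the $x_l$ vanishes, which is also false. Hence the three multiplicities are distinct, and one of them is neither $2$ nor $4$. By (i), the corresponding angle is a mirror, and we translate it to $0$. Its reflection does not fix $\theta_j$, because the $x_l$ are non-zero. So the angles are $0,\pi/2,\pm\theta_j$, with multiplicities $m',m'',4,4$.

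Let $T=\tan^2\theta_j$. We have $T\neq1$, since $\cot2\theta_j\neq0$. Equations (\ref{moments}) for $q=1,3$ become
$$m'-m''T+2(1-T)=0,\qquad m'-m''T^3+\tfrac12(1-T)^3=0 .$$
Subtracting and dividing by $1-T^2$, we get $T=3/(2m''+1)$, and then $m'=(4-m'')/(2m''+1)$. As $m',m''\ge1$, this forces $m''=1$ and $T=1$, a contradiction.
\end{proof}

By Lemma \ref{mirror}, the hypothesis of part (iv) implies that every angle of multiplicity different from two is a mirror.

Suppose first that all the multiplicities equal two. Then $\Psi=\prod\sin(\theta-\theta_j)$, and (\ref{moments}) with $q=1$ says that $\Psi''$ vanishes at the zeros of $\Psi$. So $\Psi''/\Psi$ is a bounded entire function, hence a constant. Thus $\Psi$ is a multiple of $\sin g(\theta-\theta_1)$, and part (iv) holds with $g_0=g$ and $\ell=0$.

Otherwise, let $g_0\ge1$ be the number of angles of multiplicity different from two. This set of angles is symmetric about each of its points. So it is equally spaced, and its multiplicities alternate. Translate it to $(\pi/g_0)\Z$, and let $m_+,m_-$ be the multiplicities of $0$ and $\pi/g_0$.

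The set of angles of multiplicity two is stable under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/g_0$. It is therefore the zero set of $E(\theta)=P(\cos g_0\theta)$, for a polynomial $P$ of some degree $\ell$ with simple roots in $(-1,1)$. We have $g=g_0(\ell+1)$, and
$$\sum_jm_j\cot(\theta-\theta_j)=L+\frac{2E'}E,\qquad
L=\frac{g_0}2\left(m_+\cot\frac{g_0\theta}2-m_-\tan\frac{g_0\theta}2\right).$$
Indeed, both sides are odd, periodic, and bounded away from the real axis, and they have the same poles and residues.

It remains to identify $P$, which we do by the classical argument of Stieltjes [Sz, Section 6.7]. Equation (\ref{moments}) with $q=1$ says that $E''+LE'$ vanishes at the zeros of $E$. In the variable $y=\cos g_0\theta$, we have
$$g_0^{-2}(E''+LE')=(1-y^2)P''+\left(\beta-\alpha-(\alpha+\beta+2)y\right)P' .$$
The right side has degree at most $\ell$ and vanishes at the roots of $P$, so it is a multiple of $P$. This is Jacobi's differential equation, and $P$ is proportional to $P_\ell^{(\alpha,\beta)}$. If no multiplicity equals two, then $\ell=0$. This completes the proof of Theorem \ref{main}.

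\begin{proof}[Proof of Corollary \ref{four}]
If $\ell=0$ or $g=2$, the angles are regular. In the remaining cases, $(g_0,\ell)$ is $(1,2)$, $(1,3)$, or $(2,1)$. The angles are then $0,\pi/2,\pm\omega$, with multiplicities $m',m'',2,2$, where $m''=0$ in the first case. Equation (\ref{moments}) at $\omega$ gives $\tan^2\omega=(m'+1)/(m''+1)$. A translation by $\pi/2$ exchanges $m'$ and $m''$, and the angles are regular if $m'=m''$.
\end{proof}

\section{Hypersurfaces of Type $(a,b)$}

We now prove Theorem \ref{exist}. All vector spaces in this section are real.

\subsection{Radial Parts for Nilpotent Groups}

Let $V=\bigoplus_{i\in\Z}V_i$ be an inner product space, with $V_i\perp V_l$ unless $i+l=0$. Write $V=V_-\oplus V_0\oplus V_+$, according to the sign of the degree. Let $\fn=\bigoplus_{i>0}\fn_i$ be a graded Lie subalgebra of $\mathfrak{so}(V)$, such that $\dim\fn_i=\dim V_i$ for all $i>0$. Let $N$ be the corresponding connected group. For $v\in V_0$, set
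$$h(v)=\det\left(\fn\to V_+,\ Z\mapsto Zv\right),$$
with respect to fixed bases. The following lemma is an analog of Harish-Chandra's formula for the radial part of the Laplacian [HC], in which $h$ is the product of the positive roots.

\begin{lemma}\label{nil}
Let $v_0\in V_0$ satisfy $h(v_0)\neq0$. Then the map
$$N\times V_0\times V_-\to V,\qquad(\gamma,v,y)\mapsto\gamma(v+y),$$
is a local diffeomorphism at $(1,v_0,0)$. For a function $f$ on $V_0$, define $F$ near $v_0\in V$ by $F(\gamma(v+y))=f(v)$. Then
$$\ip{\nabla F}{\nabla F}=\ip{\nabla f}{\nabla f},\qquad
\Delta F=\Delta f+2\,\frac{\ip{\nabla h}{\nabla f}}h,$$
where the right sides are computed in $V_0$ and evaluated at $v$.
\end{lemma}

\begin{proof}
For $x\in V_0\oplus V_-$, let $J(x):\fn\to V_+\cong V_-^*$ send $Z$ to the $V_+$ component of $Zx$. If $Z\in\fn_i$ and $y\in V_-$, then $Zy$ lies in degrees less than $i$. So $J(v+y)$ is block triangular, and $\det J(v+y)=h(v)$. Hence the volume form of $V$ pulls back to $h(v)\,d\gamma\,dv\,dy$, where $d\gamma$ is a Haar measure. This gives the first claim.

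Let $x=v+y$. The vector $\nabla F(x)$ is orthogonal to $V_-$, so it lies in $V_0\oplus V_-$. Thus $\nabla F(x)=\xi+\eta$, where $\xi=\nabla f(v)$ and $\eta=\eta(v,y)\in V_-$. The first formula follows. Since $\nabla F$ is $N$-invariant, its components in the coordinates $(\gamma,v,y)$ are $(0,\xi,\eta)$. Therefore
$$\Delta F=\Delta f+\frac{\ip{\nabla h}\xi}h+\tr\Lambda,\qquad\Lambda=\frac{\partial\eta}{\partial y}\in{\rm End}(V_-).$$
We have $\ip{\xi+\eta}{Zx}=0$ for all $Z\in\fn$. Differentiating in the direction $y'\in V_-$ gives
$$\ip{\Lambda y'}{Zx}=-\ip{\xi+\eta}{Zy'}=\ip{y'}{Z(\xi+\eta)}.$$
In other words, $\Lambda^*J(x)=J(\xi+\eta)$. Since $J$ is linear, $\tr\Lambda$ is the logarithmic derivative of $\det J$ at $x$ in the direction $\xi+\eta$. This equals $\ip{\nabla h}\xi/h$.
\end{proof}

\subsection{A Family of Nilpotent Lie Algebras}

\begin{prop}\label{algebra}
Let $W$ be an inner product space. Let $R\in{\rm End}(W)$ be diagonalizable, with non-negative integer eigenvalues, and suppose that $d=\tr R\ge1$. Then there is a pair $(V,\fn)$ as in Section 6.1, with $\dim V_+=d+1$ and $V_0=\R u\oplus\R\bar u\oplus W$, such that
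$$h(\alpha u+\beta\bar u+w)=\beta^{d-1}\left(\alpha\beta-\ip{Rw}w\right).$$
Here $u,\bar u$ are null vectors orthogonal to $W$, and $\ip u{\bar u}=1$.
\end{prop}

Note that $R$ is not required to be self-adjoint.

\begin{proof}
Let $\{r_s\}$ be an eigenbasis of $R$, with eigenvalues $d_s$, and let $\{r^s\}\subset W$ be the dual basis. Let $V_+$ have a basis consisting of a vector $e$ of degree one and vectors $f_{s,i}$ of degree $i$, for $1\le i\le d_s$. Let $V_-$ be the dual space, with dual basis $e^*,f^*_{s,i}$. Put $f_{s,0}=r_s$ and $f^*_{s,0}=r^s$. Define
$$X=\bar u\wedge e+\sum_s\sum_{0\le i<d_s}f^*_{s,i}\wedge f_{s,i+1},$$
$$Y_{s,i}=u\wedge f_{s,i}-(d_s+1-i)\,e\wedge f_{s,i-1}\qquad(1\le i\le d_s).$$
These operators have degrees $1$ and $i$, respectively. Let $\fn$ be their span.

We have $Xu=e$, $Xe=0$, $Xf_{s,i}=f_{s,i+1}$ for $i<d_s$, and $Xf_{s,d_s}=0$. Hence $[X,Y_{s,i}]=Y_{s,i+1}$ for $i<d_s$, and $[X,Y_{s,d_s}]=0$. Each $Y_{s,i}$ kills $u$ and $V_+$, and maps $W$ into $\R e$. Since $e\wedge e=0$, the $Y_{s,i}$ commute with each other. So $\fn$ is a graded Lie algebra.

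For $v=\alpha u+\beta\bar u+w$, we have
$$Xv=\alpha e+\sum_{d_s\ge1}\ip{r^s}wf_{s,1},\qquad
Y_{s,1}v=d_s\ip{r_s}w\,e+\beta f_{s,1},$$
and $Y_{s,i}v=\beta f_{s,i}$ for $i\ge2$. The determinant of this system is
$$\beta^{d-1}\Big(\alpha\beta-\sum_sd_s\ip{r_s}w\ip{r^s}w\Big),$$
as claimed.
\end{proof}

We need operators $R$ with prescribed eigenvalues and a prescribed self-adjoint part. They are supplied by an indefinite variant of Horn's theorem on the diagonal of a symmetric matrix [Ho].

\begin{lemma}\label{horn}
Let $q_1,\dots,q_r$ and $d_1,\dots,d_r$ be real numbers with the same sum. Put $e_i=q_1+\dots+q_i-d_1-\dots-d_{i-1}$, and assume that $e_i\neq q_{i+1}$ for all $i<r$. Then there is an inner product space $W$, with an orthogonal basis $w_1,\dots,w_r$, and an operator $R$ on $W$ with eigenvalues $d_1,\dots,d_r$, whose self-adjoint part is $T:w_i\mapsto q_iw_i$.
\end{lemma}

\begin{proof}
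We choose the signs $\ip{w_i}{w_i}=\pm1$ one at a time, while constructing a second orthogonal basis $p_1,\dots,p_r$ with $\ip{Tp_i}{p_i}=d_i\ip{p_i}{p_i}$.

Suppose that $p_1,\dots,p_{i-1}$ have been found in the span of $w_1,\dots,w_i$, and let $p$ complete them to an orthogonal basis of this span. Taking traces, we get $\ip{Tp}p=e_i\ip pp$. If $i=r$, put $p_r=p$. Otherwise, choose the sign of $\ip{w_{i+1}}{w_{i+1}}$ and real numbers $y,y'$, not both zero, so that
$$y^2\ip pp\;:\;y'^2\ip{w_{i+1}}{w_{i+1}}\;=\;(q_{i+1}-d_i)\;:\;(d_i-e_i).$$
The vector $p_i=yp+y'w_{i+1}$ is not null, because $q_{i+1}\neq e_i$, and it has the required property.

Now define $\ip{Rp_i}{p_l}$ to be $2\ip{Tp_i}{p_l}$ for $l<i$, to be $\ip{Tp_i}{p_i}$ for $l=i$, and to be zero for $l>i$. Then $R$ is triangular with diagonal entries $d_i$, and its self-adjoint part is $T$.
\end{proof}

\begin{lemma}\label{choice}
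Let $a,b$ be as in Theorem \ref{exist}. There is a pair $(W,R)$ as in Proposition \ref{algebra}, and an orthogonal decomposition $W=W'\oplus W''$ with $\dim W''=b$, such that the self-adjoint part of $R$ is $-1/2$ on $W'$ and $a/(2b)$ on $W''$.
\end{lemma}

\begin{proof}
If $a/b$ is an even integer, take $W'=0$ and $R=a/(2b)$. If $a/b$ is an odd integer, apply Lemma \ref{horn} to
$$(q_1,q_2)=\left(-\frac12,\ \frac a{2b}\right),\qquad(d_1,d_2)=\left(0,\ \frac{a-b}{2b}\right),$$
and take the sum of $b$ copies of the result. Here $d_1\neq d_2$, so $R$ is diagonalizable.

Suppose now that $a\ge b^2+3b+4$. Choose $p\in\{1,2\}$ with $p\equiv a$ modulo $2$, and let $r=b+p$. Put $q_2=\dots=q_{b+1}=a/(2b)$, and let the other $q_i$ equal $-1/2$. Put $d_i=i-1$ for $i<r$, and define the integer $d_r$ by $\sum d_i=(a-p)/2$. Since $a\ge p+r(r-1)$, we have $d_r\ge r-1$. So the $d_i$ are distinct. For $1\le i\le b$, we have
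$$2(e_i-q_{i+1})=(i-2)\left(\frac ab-i+1\right)-1 .$$
This is negative for $i\le2$, and it is positive for $i\ge3$, since $a/b>b+3$. If $p=2$, we also have $2(e_{b+1}-q_{b+2})=a-b(b-1)>0$. So Lemma \ref{horn} applies.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Take $(W,R)$ from Lemma \ref{choice}. Changing the sign of the inner product on $W$ if necessary, we may assume that $W''$ contains a vector of positive square. Let $p=\dim W'$, so that $2d=2\tr R=a-p$. Let $(V,\fn)$ be given by Proposition \ref{algebra}. Then
$$\dim V=p+b+2+2(d+1)=a+b+4 .$$

Write $v\in V_0$ as $v'+v''$, with $v'\in\R u\oplus\R\bar u\oplus W'$ and $v''\in W''$. Then
$$h(v)=\frac1{2b}\,\ip uv^{d-1}\left(b\ip{v'}{v'}-a\ip{v''}{v''}\right).$$
On the open set where $v'$ and $v''$ have positive square, define $\theta\in(0,\pi/2)$ by $\tan^2\theta=\ip{v'}{v'}/\ip{v''}{v''}$. At points with $\ip vv=1$, we have in $V_0$:
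$$\nabla\theta=\cot\theta\;v'-\tan\theta\;v'',\qquad
\Delta\theta=(p+1)\cot\theta-(b-1)\tan\theta .$$
In particular, $\nabla\theta$ is a unit vector, and the derivative of $\ip uv$ along it is $\cot\theta\,\ip uv$.

Fix a point $v_0$ of this open set with $\ip{v_0}{v_0}=1$ and $h(v_0)\neq0$. Let $\Theta$ be the function near $v_0\in V$ obtained from $\theta$ as in Lemma \ref{nil}. It is homogeneous of degree zero. So its gradient and Laplacian on the quadric $\ip xx=1$ agree with those computed in $V$. Also, $\gamma(v+y)$ and $v$ have the same square. Since $p+1+2(d-1)=a-1$, Lemma \ref{nil} gives, on the quadric,
$$\ip{\nabla\Theta}{\nabla\Theta}=1,\qquad\Delta\Theta=\frac{\delta'(\Theta)}{\delta(\Theta)},$$
where
$$\delta(\theta)=\sin^{a-1}\theta\;\cos^{b-1}\theta\;\sin^2(\theta-\omega)\,\sin^2(\theta+\omega),\qquad\tan^2\omega=\frac ab .$$

Let $M$ be the level set $\Theta=\theta_0$ through $v_0$ in the quadric, and let $\nu=\nabla\Theta$. The flow of $\nabla\Theta$ is geodesic, so it carries $x\in M$ to $x\cos t+\nu\sin t$. It multiplies the volume element of $M$ by $\det(\cos t-A\sin t)$, and the logarithmic derivative of this factor is $\Delta\Theta$. Hence, at every point of $M$,
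$$\det(\cos t-A\sin t)=\frac{\delta(\theta_0+t)}{\delta(\theta_0)} .$$
Both sides are homogeneous polynomials in $(\cos t,\sin t)$ of degree $\dim M=a+b+2$. Thus the characteristic polynomial of $A$ is constant. Its roots are the numbers $\cot(\theta_*-\theta_0)$ for $\theta_*=0,\pi/2,\omega,-\omega$, with multiplicities $a-1,b-1,2,2$. So $M$ is isoparametric of type $(a,b)$. \qed

\end{document}
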